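\documentclass[12pt]{amsart}
\usepackage[left=20mm,right=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
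\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\sem}{\mathrm{ss}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}

\title[Formal degrees for $G_2$ in arbitrary characteristic]{Formal degrees and the local Langlands correspondence for $G_2$ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Hiraga--Ichino--Ikeda conjecture for $G_2$ over local function fields of every characteristic, including $2$ and $3$. Together with Takanashi's theorem for $p$-adic fields, this gives the conjecture for $G_2$ over all local fields. The local Langlands correspondence needed to state the result is established along the way, as the unique tempered refinement of the Genestier--Lafforgue parametrization. We also settle the conjecture for split classical groups in characteristic $2$. The main new tool is a comparison of the minimal representations of $E_7$ over close local fields.
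\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split semisimple group over a local field $F$. The discrete series representations of $G(F)$ are the atoms of the Plancherel measure, and the mass of such a representation $\pi$ is its formal degree $d_\psi(\pi)$. Hiraga, Ichino and Ikeda \cite{HII} conjectured that it can be read off from the $L$-parameter $\phi_\pi$:
\[
 d_\psi(\pi)=\frac{\langle\pi,1\rangle}{|S_{\phi_\pi}|}\,|\gamma(0,\phi_\pi,\Ad,\psi)|.
\]
Here $S_{\phi_\pi}$ is the centralizer of $\phi_\pi$, and $\langle\pi,1\rangle$ is the dimension of the representation of $S_{\phi_\pi}$ attached to $\pi$. A companion formula describes the continuous spectrum (Conjecture \ref{conj}).

The archimedean case and the case of $p$-adic $\GL_n$ are treated in \cite{HII}. For split $p$-adic classical groups the conjecture is due to Ichino--Lapid--Mao \cite{ILM} and Beuzart-Plessis \cite{BP}. For $p$-adic $G_2$, the parameters were constructed by Gan and Savin \cite{GSb}. Takanashi deduced the conjecture for them from twisted character identities with $\mathrm{PGSO}_8$ in \cite{T1}, and proved those identities in \cite{T2}. For general groups there are results on unipotent representations \cite{FOS}, on non-singular tame supercuspidal representations \cite{Schw,Oh}, and on principal series \cite{Ri}.

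In positive characteristic, Genestier and Lafforgue \cite{GeL} attach a semisimple parameter to every irreducible representation. Gan, Harris and Sawin \cite{GHS} showed that for a tempered representation it comes from a tempered $L$-parameter. These results determine neither the image nor the fibers of the parametrization. The work closest to ours is that of Anantha Krishna B \cite{Kr}. It shows that the conjecture passes between close local fields whenever the local Langlands correspondence does. Using \cite{Ga,GV}, it obtains the conjecture for $\GL_n$, and for $\mathrm{GSp}_4$ and split classical groups when $p>2$. For $G_2$ there is an explicit correspondence of Aubert and Xu \cite{AX} when $p\neq2,3$, but we know of no earlier proof of the conjecture over a function field.

In this paper we remove the hypothesis on the characteristic from Takanashi's theorem.

\begin{theorem}\label{thm:main}
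Let $F$ be a local field of characteristic $p>0$, with $p$ arbitrary.
\begin{enumerate}
\item For each tempered irreducible representation $\pi$ of $G_2(F)$, there is a unique tempered $L$-parameter $\phi_\pi$ whose semisimplification is the Genestier--Lafforgue parameter of $\pi$. Every tempered parameter arises in this way. The map is compatible with parabolic induction, and $\pi$ is a discrete series representation if and only if $\phi_\pi$ is discrete.
\item The fiber $\Pi_\phi$ over $\phi$ admits a bijection $\pi\mapsto\rho_\pi$ onto $\Irr(\pi_0(S_\phi))$, under which the trivial representation corresponds to the unique generic member. With $\langle\pi,1\rangle=\dim\rho_\pi$, the character $\sum_{\pi\in\Pi_\phi}\langle\pi,1\rangle\Theta_\pi$ is constant on regular semisimple stable classes.
\item The Hiraga--Ichino--Ikeda conjecture holds for $G_2(F)$.
\end{enumerate}
\end{theorem}

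Thus the conjecture holds for $G_2$ over every local field. One step of the proof also gives the conjecture for split symplectic and special orthogonal groups in every positive characteristic (Theorem \ref{thm:classical}). This is new for $p=2$.

We approximate $F$ by $p$-adic fields $F_n$, following Deligne and Kazhdan. The problem is to show that the Gan--Savin parameters over $F_n$ converge to the Genestier--Lafforgue parameter over $F$. There are four difficulties.
\begin{itemize}
\item Li-Huerta \cite{LH24} compares Fargues--Scholze parameters over close fields, but these are not known to agree with the Gan--Savin parameters. Nor can the parameters be detected by parabolic induction to a larger simple group, since $G_2$ is never a proper Levi factor of one. We use the dual pair $G_2\times\PGSp_6$ in $E_7$, over the global field $\mathbb{F}_q(t)$.
\item The exceptional theta correspondence was developed in characteristic $0$. We do not redevelop it. Identities between Hecke operators on the minimal representation pass to the limit from $F_n$ to $F$. Non-vanishing statements do not, and we prove the one we need directly.
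\item That argument reaches only generic representations. We extend the result to whole packets by combining \cite{T2} with theorems of Hansen \cite{Ha} and Li-Huerta.
\item The members of a packet over $F_n$ could become more and more ramified as $n$ grows. We exclude this by a divisibility property of formal degrees.
\end{itemize}

The $p$-adic results that we quote from \cite{Ar13,GSb,T2} rest on the twisted weighted fundamental lemma. See the introduction of \cite{T2} for its status and for the recent work of Halleck-Dub\'e. We inherit this dependence and add no further hypothesis. We do not prove endoscopic character identities in characteristic $p$, and we do not claim that the bijection in (2) is canonical, although the numbers $\langle\pi,1\rangle$ are. The method needs a $p$-adic theorem as input, so it leaves the conjecture open for $F_4$, $E_6$, $E_7$ and $E_8$.

\subsection*{Outline of the paper}
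\begin{itemize}
\item Sections \ref{s:not} and \ref{s:llc} fix notation and state the results that we quote.
\item Section \ref{s:hii} states the conjecture and bounds ramification in terms of the formal degree.
\item Section \ref{s:close} sets up the passage between close fields.
\item Section \ref{s:cl} treats classical groups.
\item Section \ref{s:min} treats generic supercuspidal representations of $G_2$ by means of $E_7$.
\item Section \ref{s:pack} treats the remaining representations.
\item Section \ref{s:final} proves Theorem \ref{thm:main}.
\end{itemize}

\section{Notation and assumptions}\label{s:not}

\subsection{Local fields}
From now on $F$ is non-archimedean. We write $\fo$ for its ring of integers, $\fp$ for the maximal ideal, and $k$ for the residue field, of order $q$ and characteristic $p$. Let $W_F$ be the Weil group and $I_F^m$ its ramification subgroups in the upper numbering. The additive character $\psi$ has conductor $\fo$. Another choice rescales both sides of the conjecture equally.

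\subsection{Groups and representations}
All reductive groups are split and are regarded as Chevalley group schemes. We put $H=G_2$. A \emph{classical group} is $\Sp_{2r}$ or $\SO_N$.

Let $K_0=G(\fo)$, and let $K_m$ be its $m$-th congruence subgroup. We use the Haar measure of \cite{HII}, for which $\vol(K_m)=q^{-m\dim G}$ when $m\geq1$. For a unipotent radical $N$, the group $N(\fo)$ has volume $1$. An irreducible representation \emph{has level $m$} if it has a nonzero $K_m$-fixed vector.

Let $\cH_m$ be the Hecke algebra of $K_m$, and $\cZ_m$ its center. We use three standard facts for $m\geq1$.
\begin{itemize}
\item The algebra $\cH_m$ is finitely generated, and so is its subring of $\Z[1/p]$-valued functions. This follows from the Cartan decomposition.
\item The algebra $\cZ_m$ is finitely generated. Its character on an irreducible representation of level $m$ determines, and is determined by, the cuspidal support \cite{Be}.
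\item A semisimple group has only finitely many discrete series representations of level $m$ \cite[VIII.1]{Wa}.
\end{itemize}

\subsection{$L$-parameters}
An $L$-parameter is a conjugacy class of admissible homomorphisms $\phi\colon W_F\times\SL_2(\C)\to\widehat G$. For $\SO_{2r}$ we always take classes under $\mathrm{O}_{2r}(\C)$, which does not affect the quantities in the conjecture. The semisimplification of $\phi$ is
\[
 \phi^{\sem}(w)=\phi\bigl(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\bigr).
\]
We write $\Std$ for the standard representation of $\widehat G$, of dimension $7$ when $G=H$. For a Levi subgroup $M$, let $\iota_M\colon\widehat M\to\widehat G$ be the inclusion.

\begin{lemma}\label{lem:par}
Let $G$ be $H$ or a classical group. An $L$-parameter $\phi$ is determined by $\Std\circ\phi$. A tempered $L$-parameter is determined by its semisimplification.
\end{lemma}

\begin{proof}
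The first assertion is linear algebra for classical groups. For $H$ it is the conjugacy theorem of Griess \cite{Gr} and Larsen \cite{La}. It reduces the second assertion to $\GL_N$. An irreducible tempered parameter of a general linear group has semisimplification $\bigoplus_{i=0}^{a-1}\rho|\cdot|^{(a-1)/2-i}$, with $\rho$ bounded and irreducible. These sums are linearly independent in the Grothendieck group.
\end{proof}

\section{Langlands parametrizations and the theta correspondence}\label{s:llc}

\subsection{The semisimple parametrization}
Fargues and Scholze \cite{FS} attach a semisimple parameter $\phi^{\FS}_\pi$ to each irreducible representation $\pi$ over $\Ql$ or $\Fl$, where $\ell\neq p$.

\begin{theorem}\label{thm:FS}
\begin{enumerate}
\item For complex $\pi$, the parameter $\phi_\pi^{\FS}$ is independent of $\ell$ and of the isomorphism $\C\cong\Ql$ \cite[Theorem 1.1]{Scho}. It is compatible with parabolic induction and with twists. For $\GL_a$ it is the semisimplification of the usual parameter \cite[Theorem I.9.6]{FS}.
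\item For $G=H$ and $w\in W_F$, there is an element of the $\ell$-integral Bernstein center that acts by $\tr\Std\phi^{\FS}_\pi(w)$ on every irreducible $\pi$ over $\Ql$ or $\Fl$ \cite[Chapter IX]{FS}.
\item If $F$ has characteristic $p$, then $\phi_\pi^{\FS}$ is the Genestier--Lafforgue parameter \cite[Theorem C]{LH23}. Let $\Pi$ be a cuspidal automorphic representation over a global function field, with central character of finite order. There is an $\ell$-adic global Galois parameter whose restriction to the Weil group at every place $w$ has semisimplification $\phi^{\FS}_{\Pi_w}$ \cite{Laf,GeL}.
\item Let $F$ be $p$-adic. If a finite sum $\sum a_\pi\Theta_\pi$ is stable, then so is the partial sum over those $\pi$ with a given value of $\phi_\pi^{\FS}$ \cite{Ha}.
\end{enumerate}
\end{theorem}

For (4), Hansen proves that excursion operators preserve the space of functions with vanishing stable orbital integrals. These operators separate semisimple parameters, which gives the form stated.

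\subsection{Classical groups over $p$-adic fields}
Let $F$ be $p$-adic and $G$ classical. Arthur \cite{Ar13} attaches a tempered parameter $\phi_\sigma$ to each tempered irreducible $\sigma$. It is discrete exactly when $\sigma$ is a discrete series representation. The component groups are elementary abelian $2$-groups, so $\langle\sigma,1\rangle=1$. A packet of $\Sp_6(F)$ has at most $2^6$ members.

The parameter $\phi_\sigma^{\sem}$ is the one induced from the cuspidal support of $\sigma$ \cite{Mo}. We use this rule to define $\phi_\sigma^{\sem}$ for every irreducible $\sigma$.

\subsection{The group $G_2$ over $p$-adic fields}

\begin{theorem}[Gan--Savin, Takanashi]\label{thm:G2}
Let $F$ be $p$-adic. There is a surjection $\pi\mapsto\phi_\pi$ from tempered irreducible representations of $H(F)$ to tempered parameters, whose fibers $\Pi_\phi$ have the following properties.
\begin{enumerate}
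\item Discrete series representations correspond to discrete parameters. If $\sigma$ is a discrete series representation of a proper Levi subgroup $M$, then $\Pi_{\iota_M\circ\phi_\sigma}$ is the set of constituents of $i_M^H(\sigma)$.
\item If $\pi$ has cuspidal support $(M,\sigma)$ with $M\neq H$, then $\phi_\pi^{\sem}=\iota_M\circ\phi_\sigma$.
\item There is a bijection $\pi\mapsto\rho_\pi$ from $\Pi_\phi$ onto $\Irr(\pi_0(S_\phi))$. The unique generic member corresponds to the trivial representation. For non-discrete $\phi$, the group $\pi_0(S_\phi)$ has order at most $2$.
\item The character $\Theta_\phi^s=\sum_{\pi\in\Pi_\phi}\tr\rho_\pi(s)\,\Theta_\pi$ is stable for $s=1$. For discrete $\phi$ and $s\neq1$, it is the transfer of a stable character of a proper elliptic endoscopic group.
\end{enumerate}
\end{theorem}

Parts (1) and (3) are in \cite[Main Theorem and \S3.4]{GSb}, with the case $p=3$ of (3) completed in \cite{T2}. Part (2) is read off from the list of parameters in \cite[\S3.5]{GSa}; see \cite[\S3.3]{GSb}. Part (4) is the first main theorem of \cite{T2}.

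\subsection{The dual pair in $E_7$}\label{ss:pair}
Let $E$ be the adjoint group of type $E_7$. The nonzero restrictions of its roots to the center of the Levi subgroup of type $D_4$ form a root system $\{\pm2e_i,\pm e_i\pm e_j\}$ of type $C_3$. The root group $N_a$ is a vector group, of rank $1$ for long $a$ and of rank $8$ for short $a$. The derived group $\mathrm{Spin}_8$ of the Levi subgroup acts trivially in the first case, and by one of its three $8$-dimensional representations in the second. Hence $H\subset\mathrm{Spin}_8$ acts on each short root group as on the split octonion algebra $\Oct$.

Over $\Q$, the centralizer of $H$ is $\PGSp_6$, with root groups $N_a^H$. For short $a$, the line $N_a^H$ is spanned by $X_\beta\pm X_{\beta'}$, where $X_\beta,X_{\beta'}$ are the Chevalley basis vectors of two orthogonal roots of $E$. So the subgroup $\SL_2$ attached to a simple root of $\Sp_6$ maps either to a root $\SL_2$ of $E$ or diagonally to a product of two. These subgroups generate the points of $\Sp_6$ over the strict henselization of $\Z_p$. By the extension principle \cite[\S2.10]{KP}, we obtain a homomorphism of group schemes over $\Z_p$,
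\[
 \eta\colon H\times\Sp_6\longrightarrow E.
\]

Let $h$ be the semisimple member of a subregular $\mathfrak{sl}_2$-triple in the dual Lie algebra of $E$. For any $F$, let $V=V_F$ be the irreducible spherical representation of $E(F)$ with Satake parameter $q^{h/2}$. Let $v_0$ be a nonzero spherical vector. For $p$-adic $F$, this is the minimal representation, and it is unitary \cite{GS05}.

For a supercuspidal representation $\pi$ of $H(F)$, let $V[\pi]$ be the $\pi$-isotypic summand of $V$. Let $r$ be the homomorphism from the spherical Hecke algebra of $\Sp_6$ to that of $H$ which is dual to $\Std\colon\widehat H\to\SO_7(\C)$.

\begin{theorem}\label{thm:theta}
Let $F$ be $p$-adic.
\begin{enumerate}
\item If $V[\pi]\neq0$, then $V[\pi]=\pi\otimes\theta(\pi)$ with $\theta(\pi)$ an irreducible tempered representation of $\PGSp_6(F)$. Every constituent of $\theta(\pi)|_{\Sp_6(F)}$ has parameter $\Std\circ\phi_\pi$.
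\item We have $Tv_0=r(T)v_0$ for every spherical Hecke operator $T$ of $\Sp_6(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{GSa}, the big theta lift has finite length and at most one irreducible quotient, and the correspondence preserves temperedness. For supercuspidal $\pi$ the big theta lift is unitary, hence irreducible. Its parameter is given by \cite[Main Theorem (iv)]{GSb}.

Part (2) is due to Savin and Woodbury \cite[Theorem 1.1]{SW}. It also follows, for all $p$, from \cite[Main Theorem (ii)--(iv)]{GSb}. Indeed, that theorem gives the identity in every irreducible quotient of $V$ under the dual pair, and the unitary representation $V$ embeds in a direct integral of such quotients.
\end{proof}

\section{The Hiraga--Ichino--Ikeda conjecture}\label{s:hii}

\subsection{The statement}
For a discrete series representation $\sigma$ of a Levi subgroup $M$, let $j_\psi(\sigma)=J_{P|\overline P}(\sigma)J_{\overline P|P}(\sigma)$ be Harish-Chandra's function \cite[IV.3]{Wa}. Let $\Ad_{G/M}$ be the representation of $\widehat M$ on $\mathrm{Lie}(\widehat G)/\mathrm{Lie}(\widehat M)$.

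\begin{conjecture}[\cite{HII}]\label{conj}
Let $G$ be split and semisimple.
\begin{enumerate}
\item For every discrete series representation $\pi$ of $G(F)$,
\[
 d_\psi(\pi)=\frac{\langle\pi,1\rangle}{|S_{\phi_\pi}|}\,|\gamma(0,\phi_\pi,\Ad,\psi)|.
\]
\item For every proper Levi subgroup $M$ and almost every discrete series representation $\sigma$ of $M(F)$,
\[
 j_\psi(\sigma)^{-1}=|\gamma(0,\phi_\sigma,\Ad_{G/M},\psi)|.
\]
\end{enumerate}
\end{conjecture}

The formal degrees for general linear groups are known in all characteristics \cite{HII,Kr}. So for $H$ and for classical groups, these two formulas determine the whole Plancherel measure.

\begin{theorem}\label{thm:char0}
Over a $p$-adic field, Conjecture \ref{conj} holds for classical groups \cite{Ar13,ILM,BP} and for $H$ \cite{T1,T2}.
\end{theorem}

\subsection{Formal degree and level}
The next bound is uniform in the field. In particular, it does not depend on the absolute ramification index.

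\begin{proposition}\label{prop:level}
There is a constant $c>0$, depending only on $q$, with the following property. Let $F$ be $p$-adic, let $b\geq1$, and let $\pi$ be a discrete series representation of $H(F)$ with $\pi^{K_{2b+2}}=0$. Then $d_\psi(\pi)\geq cq^b$.
\end{proposition}

\begin{proof}
We first show that an irreducible smooth representation $\tau$ of $K_1$ with $\dim\tau<q^b$ is trivial on $K_{2b+2}$. Let $T$ be the split maximal torus and $u_\alpha$ a root homomorphism. Since $H$ is adjoint, $\alpha$ maps $T\cap K_1$ onto $1+\fp$. So the set of characters of $u_\alpha(\fp)\cong\fp$ occurring in $\tau$ is stable under $1+\fp$. A character that is trivial on $\fp^{i+1}$ but not on $\fp^i$ has an orbit of size $q^{i-1}$. Hence $i\leq b$, and $\tau$ is trivial on $u_\alpha(\fp^{b+1})$ for all $\alpha$.

The identity
\[
 u_\alpha(x)u_{-\alpha}(y)=u_{-\alpha}\Bigl(\frac{y}{1+xy}\Bigr)\,\alpha^\vee(1+xy)\,u_\alpha\Bigl(\frac{x}{1+xy}\Bigr)
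\]
shows that $\tau$ is also trivial on $\alpha^\vee(1+\fp^{2b+2})$. As $H$ is simply connected, the Iwahori factorization of $K_{2b+2}$ gives the claim.

Every irreducible $K_1$-constituent of $\pi$ therefore has dimension at least $q^b$. This dimension is a power of $p$, so it is divisible by $q^b$.

Now apply the Plancherel formula to the pseudo-coefficient of Schneider and Stuhler \cite[\S III.4]{SS}. It gives
\[
 d_\psi(\pi)=\sum_x(-1)^{\dim x}\,\frac{\dim\pi^{U_x}}{\vol(P_x)}.
\]
Here $x$ runs over the faces of the standard alcove, $P_x\supset K_1$ is the parahoric subgroup, and $U_x$ is a suitable open normal subgroup of $P_x$. Each numerator is divisible by $q^b$. Each denominator is a rational number depending only on $q$ and $x$. Thus $d_\psi(\pi)\in cq^b\Z$ for some $c=c(q)>0$. Since $d_\psi(\pi)>0$, the bound follows.
\end{proof}

\section{Close local fields}\label{s:close}

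From now on $F=k((t))$. For each $n$, fix a $p$-adic field $F_n$ with residue field $k$ and absolute ramification index $n$, together with a uniformizer $\varpi_n$. Sending $\varpi_n$ to $t$ gives an isomorphism $\fo_n/\fp_n^n\cong\fo/\fp^n$. The phrase ``for $n\gg0$'' allows the bound to depend on all objects fixed so far.

\subsection{Parameters}
Deligne \cite{De} constructs an isomorphism $W_F/I_F^n\cong W_{F_n}/I_{F_n}^n$, well defined up to conjugation, which respects the ramification filtrations. A parameter $\phi$ over $F$ thus gives a parameter $\Del_n(\phi)$ over $F_n$ for $n\gg0$. This operation preserves centralizers, temperedness, $L$-factors and Artin conductors. It therefore preserves the divisors of $\gamma$-factors, and the absolute values occurring in Conjecture \ref{conj}.

\subsection{Representations}
We view the fields $F_n$ as converging to $F$, as in \cite{LH24}. For $a_n\in F_n$ and $a\in F$, write $a_n\to a$ if there is an integer $i$ such that, for each $m$ and all $n\gg0$, the elements $\varpi_n^ia_n$ and $t^ia$ are integral and agree modulo the $m$-th power of the maximal ideal.

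Sums and products respect limits. So convergence makes sense for points of affine $\Z_p$-schemes of finite type, and morphisms preserve it. Every $g\in G(F)$ is the limit of some $g_n\in G(F_n)$, by the Cartan decomposition. If $g_n\to1$, then $g_n\in K_m$ for $n\gg0$.

For $f=\sum_ic_i\one_{g_iK_m}$, choose $g_{i,n}\to g_i$ and put $f_n=\sum_ic_i\one_{g_{i,n}K_m}$. For $n\gg0$ this is independent of the choices, including that of $m$.

Kazhdan \cite{Ka} constructs, for $n$ large in terms of $m$, an isomorphism between the algebras $\cH_m$ over $F$ and over $F_n$. It matches the double cosets of $x\lambda(t)y$ and $x_n\lambda(\varpi_n)y_n$, where $x_n,y_n\in K_0$ are congruent to $x,y\in K_0$ modulo $K_m$. In particular it sends a fixed $f$ to $f_n$ for $n\gg0$. We obtain a bijection $\pi\mapsto\pi_n$ between irreducible representations of level $m$, together with identifications $\pi^{K_m}=\pi_n^{K_m}$.

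\begin{theorem}[Ganapathy \cite{Ga}; see also \cite{ABPS,Kr}]\label{thm:Ga}
For $n$ large in terms of $m$, the bijection $\pi\mapsto\pi_n$ in level $m$ has the following properties.
\begin{enumerate}
\item It preserves supercuspidality, square integrability, temperedness and formal degrees.
\item It commutes with unramified twists and parabolic induction, hence with cuspidal supports.
\item It preserves the functions $j_\psi$ and genericity.
\item For $\GL_a$, we have $\phi_{\pi_n}=\Del_n(\phi_\pi)$.
\end{enumerate}
\end{theorem}

The identifications at two levels are compatible for $n\gg0$. So a vector $v\in\pi$ gives a vector $v_n\in\pi_n$ for $n\gg0$. On any finite-dimensional subspace, $v\mapsto v_n$ is linear and injective for $n\gg0$.

\begin{lemma}\label{lem:vec}
Let $G'\to G$ be a homomorphism of split reductive group schemes over $\Z_p$. Let $v$ be a vector in an irreducible representation of $G(F)$, and let $f\in C_c^\infty(G'(F))$. Then $(fv)_n=f_nv_n$ for $n\gg0$.
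\end{lemma}

\begin{proof}
Suppose that $K_m$ fixes $v$, and let $g_n\to g$ in $G$. Choose $m'\geq m$ with $K_{m'}\subset gK_mg^{-1}$. For $m'$ large enough in terms of the Cartan double coset of $g$, the same inclusion holds for $g_n$ when $n\gg0$. Then $gv$ is obtained by applying the normalized characteristic function of $K_{m'}gK_{m'}$ to $v$, and likewise for $g_nv_n$. Kazhdan's isomorphism gives $(gv)_n=g_nv_n$ for $n\gg0$.

After increasing $m$, write $f=\sum_ic_i\one_{g_iK_m'}$, where $K_m'$ is the congruence subgroup of $G'$. It maps into $K_m$. Hence
\[
 fv=\vol(K_m')\sum_ic_i\,g_iv,\qquad f_nv_n=\vol(K_m')\sum_ic_i\,g_{i,n}v_n.
\]
The images of $g_{i,n}$ in $G$ converge to the image of $g_i$, so the first paragraph applies.
\end{proof}

Kazhdan's isomorphism is defined over $\Z[1/p]$, so it applies to $\Fl$-representations as well.

\begin{theorem}[Li-Huerta {\cite[Theorem A]{LH24}}]\label{thm:LH}
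Let $\bar\pi$ be an irreducible representation of $G(F)$ over $\Fl$. Then $\phi^{\FS}_{\bar\pi_n}=\Del_n(\phi^{\FS}_{\bar\pi})$ for $n\gg0$.
\end{theorem}

The Hecke algebra isomorphism in \cite{LH24} is a continuous trivialization over the family of fields. It sends each of finitely many generators $f$ to $f_n$ for $n\gg0$, so it agrees with the one used here.

\subsection{Transfer of the conjecture}
Let $G$ be $H$ or a classical group, or a Levi subgroup of one of them. Our goal is the following property of a tempered irreducible representation $\pi$ of $G(F)$:
\begin{equation}\label{eq:goal}
 \phi_{\pi_n}^{\sem}=\Del_n(\phi_\pi^{\FS})\qquad\text{for }n\gg0.
\end{equation}
It holds for general linear groups by Theorems \ref{thm:FS}(1) and \ref{thm:Ga}(4). The next proposition is essentially the principle of \cite{Kr}.

\begin{proposition}\label{prop:transfer}
Let $G$ be $H$ or a semisimple classical group. Suppose that \eqref{eq:goal} holds for the tempered representations of $G$ and of its Levi subgroups. Then each tempered $\pi$ has a unique tempered parameter $\phi_\pi$ with $\phi_\pi^{\sem}=\phi_\pi^{\FS}$, and
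\begin{equation}\label{eq:full}
 \phi_{\pi_n}=\Del_n(\phi_\pi)\qquad\text{for }n\gg0.
\end{equation}
It is discrete if and only if $\pi$ is a discrete series representation. The number $\langle\pi,1\rangle:=\langle\pi_n,1\rangle$ is independent of $n\gg0$, and Conjecture \ref{conj} holds for $G(F)$.
\end{proposition}

\begin{proof}
A parameter and its semisimplification agree on inertia. By \eqref{eq:goal}, the parameter $\phi_{\pi_n}$ is therefore trivial on $I^n_{F_n}$ for $n\gg0$. So it equals $\Del_n(\phi)$ for a tempered $\phi$ with $\phi^{\sem}=\phi_\pi^{\FS}$. By Lemma \ref{lem:par}, $\phi$ is unique, hence independent of $n$. This proves \eqref{eq:full}, and the same argument applies to Levi subgroups. The assertion on discreteness follows from Theorem \ref{thm:Ga}(1).

For a discrete series representation $\pi$, Theorem \ref{thm:char0} now gives
\[
 d_\psi(\pi)=d_\psi(\pi_n)=\frac{\langle\pi_n,1\rangle}{|S_{\phi_\pi}|}\,|\gamma(0,\phi_\pi,\Ad,\psi)|.
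\]
This proves Conjecture \ref{conj}(1) and shows that $\langle\pi_n,1\rangle$ is independent of $n$. For the other tempered representations, that number is $1$. Part (2) follows in the same way from Theorem \ref{thm:Ga}(3), since one value of $n$ serves for all unramified twists of a given $\sigma$.
\end{proof}

\section{The conjecture for classical groups}\label{s:cl}

We recover parameters from the functions $j_\psi$. The same device is used in \cite{GV,GL}, and for semisimple parameters in \cite{DHKM}.

\begin{proposition}\label{prop:cl}
Let $G$ be a classical group and $\sigma$ an irreducible representation of $G(F)$. Then $\phi^{\sem}_{\sigma_n}=\Del_n(\phi_\sigma^{\FS})$ for $n\gg0$.
\end{proposition}

\begin{proof}
Both sides are compatible with cuspidal supports, and the assertion is known for general linear groups. So we may assume that $G$ is semisimple and $\sigma$ is supercuspidal. Put
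\[
 X=\Std\circ\phi_\sigma^{\FS},\qquad X'_n=\Std\circ\phi^{\sem}_{\sigma_n},\qquad
 \Gamma(s,Y)=\gamma(s,Y,\psi)\,\gamma(-s,Y^\vee,\psi^{-1}).
\]
Let $\tau$ be a supercuspidal representation of $\GL_a(F)$ with central character of finite order. Regard $\GL_a\times G$ as a Levi subgroup of a classical group of the same type. Let $R=\mathrm{Sym}^2$ in the odd orthogonal case, and $R=\wedge^2$ otherwise.

By Gan and Lomel\'i \cite[Theorem 6.1]{GL}, combined with Theorem \ref{thm:FS}(3), the functions
\[
 j_\psi(\tau|\det|^s\otimes\sigma)^{-1}\qquad\text{and}\qquad\Gamma(s,\phi_\tau\otimes X)\,\Gamma(2s,R\circ\phi_\tau)
\]
have the same divisor. Over $F_n$, the same holds for $\tau_n$, $\sigma_n$ and $X_n'$ by \cite[Proposition 2.3.1]{Ar13}, since a $\gamma$-factor depends only on the semisimplification. By Theorem \ref{thm:Ga}, the functions $\Gamma(s,\phi_{\tau_n}\otimes\Del_n(X))$ and $\Gamma(s,\phi_{\tau_n}\otimes X'_n)$ therefore have the same divisor for $n\gg0$.

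For a semisimple $Y$, let $\mu(s)$ be the multiplicity of the trivial representation in $Y|\cdot|^s$. The order of $\Gamma(\cdot,Y)$ at $s$ is
\[
 2\mu(s)-\mu(s-1)-\mu(s+1).
\]
The function $\mu$ has finite support on each coset of $\Z$, so it is determined by this second difference. Hence every unramified twist of $\phi_{\tau_n}^\vee$ has the same multiplicity in $\Del_n(X)$ as in $X_n'$.

Finitely many $\tau$ account for all constituents of $X$. So $\Del_n(X)\subset X_n'$ for $n\gg0$. The dimensions are equal, and Lemma \ref{lem:par} concludes the proof.
\end{proof}

Propositions \ref{prop:transfer} and \ref{prop:cl} give the following.

\begin{theorem}\label{thm:classical}
Let $F$ be a local field of any positive characteristic, and let $G$ be $\Sp_{2r}$ or split $\SO_N$ with $N\geq3$. Then Conjecture \ref{conj} holds for $G(F)$, with $\langle\pi,1\rangle=1$ and with $\phi_\pi$ the tempered refinement of the Genestier--Lafforgue parameter.
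\end{theorem}

\section{The minimal representation of $E_7$ over function fields}\label{s:min}

We keep the notation of Section \ref{ss:pair}, with $V=V_F$. The Satake transform of a double coset depends only on $q$. Hence the transfer $V_n$ of $V$ is the minimal representation of $E(F_n)$.

\subsection{Occurrence of generic representations}
In characteristic $0$, the next statement is part of the known theory \cite{GSa}. The proof below does not use minimality, and it works for every $p$.

\begin{proposition}\label{prop:occur}
If $\pi$ is a generic supercuspidal representation of $H(F)$, then $V[\pi]\neq0$.
\end{proposition}

\begin{proof}
Put
\[
 J=\prod_{i\leq j}N_{e_i+e_j},\quad Z=N_{2e_1},\quad L=N_{e_1+e_2}N_{e_1+e_3},\quad L'=N_{e_1-e_2}N_{e_1-e_3},\quad A=ZL.
\]
The group $J\supset A$ is the abelian unipotent radical of a parabolic subgroup of type $E_6$. The Weyl group of $E_6$ permutes its $27$ roots transitively. The group $L'$ is abelian and normalizes $J$ and $A$. The commutator pairing $L'\times L\to Z$ is perfect over $\Z$, because the structure constants are $\pm1$. The group $H$ centralizes $Z$, normalizes $L$, and acts on $L'$ as on $\Oct^2$.

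We use the description of a smooth representation of a vector group as a sheaf on its Pontryagin dual, whose stalks are the twisted Jacquet modules \cite{BZ}. Let $U$ be the maximal unipotent subgroup of $H$.

\emph{Step 1: an $H$-invariant character of $A$.} The vector $v_0$ is not fixed by $J(F)$. Otherwise it would be fixed by the group generated by $J(F)$ and $K_0$, which contains all root groups, and $V$ would be one-dimensional. So $v_0$ has nonzero image in $V_{J,\chi}$ for some nontrivial character $\chi$. The set of such $\chi$ is stable under the normalizer of $J$ in $K_0$.

On the root group of a root $\delta$ of $J$, write $\chi$ as $x\mapsto\psi(y_\delta x)$. Using the Weyl group of $E_6$, we may assume that $|y_\delta|$ is largest for the root of $Z$. Conjugating by an element of $L'(\fo)$, we may then assume that $\chi$ is trivial on $L(F)$. The character $\xi=\chi|_{A(F)}$ is nontrivial on $Z(F)$ and is fixed by $H(F)$.

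Thus $W=V_{A,\xi}$ is a smooth representation of $H(F)$. The image of $v_0$ in $W$ is nonzero and is fixed by $H(\fo)$, hence by an Iwahori subgroup $I$. An $I$-fixed vector that dies in the Jacquet module $W_U$ is killed by $\one_{IaI}$ for a sufficiently dominant torus element $a$. These functions are invertible in the Iwahori--Hecke algebra. So $W_U\neq0$.

\emph{Step 2: an orbit with unipotent stabilizer.} Let $\alpha$ and $\beta$ be the short and long simple roots of $H$. For a short root $\delta$, let $o_\delta\in\Oct$ be the basis vector of weight $\delta$. Put $x=(o_{\alpha+\beta},o_\alpha)\in L'(F)$. We claim that its stabilizer in $H(F)$ is
\[
 S=U_{2\alpha+\beta}(F)\,U_{3\alpha+\beta}(F)\,U_{3\alpha+2\beta}(F).
\]
The group $S$ fixes $x$ for weight reasons. Conversely, suppose that $g$ fixes $x$. Since $o_{\alpha+\beta}\,o_\alpha=\pm o_{2\alpha+\beta}$, it fixes the highest weight vector $o_{2\alpha+\beta}$. So $g$ lies in the maximal parabolic subgroup whose Levi factor $\GL_2$ has roots $\pm\beta$.

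This parabolic subgroup acts on the span of $o_{\alpha+\beta}$ and $o_\alpha$ modulo $o_{2\alpha+\beta}$ through the standard representation of $\GL_2$. Hence $g$ lies in the unipotent radical, say $g\in u_\alpha(a)u_{\alpha+\beta}(b)S$. Then
\[
 g\,o_{\alpha+\beta}=o_{\alpha+\beta}\pm a\,o_{2\alpha+\beta},\qquad g\,o_\alpha=o_\alpha\pm b\,o_{2\alpha+\beta}.
\]
So $a=b=0$, which proves the claim.

\emph{Step 3: conclusion.} The map $y\mapsto y\cdot\xi$ is an $H(F)$-equivariant homeomorphism from $L'(F)$ onto the closed set of characters of $A(F)$ that agree with $\xi$ on $Z(F)$. The orbit of $x\cdot\xi$ is locally closed \cite[\S6]{BZ}, with stabilizer $S$. As $x$ commutes with $S$, it identifies the stalk at $x\cdot\xi$ with $W|_S$. Hence the compactly induced representation $\ind_S^{H(F)}W$ is a subquotient of $V|_{H(F)}$.

By Frobenius reciprocity,
\[
 \Hom_{H(F)}\bigl(\ind_S^{H(F)}W,\pi\bigr)=\Hom_S(W\otimes\pi^\vee,\C).
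\]
The representation $W$ has a nonzero $S$-invariant functional by Step 1. So does $\pi^\vee$, since it is generic and generic characters of $U(F)$ are trivial on $S$. Thus $\pi$ is a subquotient of $V|_{H(F)}$. Being supercuspidal, it is a direct summand.
\end{proof}

\subsection{Identities obtained in the limit}

\begin{proposition}\label{prop:limit}
\begin{enumerate}
\item We have $Tv_0=r(T)v_0$ for every spherical Hecke operator $T$ of $\Sp_6(F)$.
\item Let $\pi$ be a generic supercuspidal representation of $H(F)$. There are $m\geq1$, a character $\chi$ of $\cZ_m(\Sp_6)$, and a nonzero $v\in V[\pi]$ which is fixed by $K_m\subset\Sp_6(F)$ and on which $\cZ_m(\Sp_6)$ acts by $\chi$. Moreover, every irreducible representation $\sigma$ of $\Sp_6(F)$ of level $m$ with character $\chi$ satisfies
\[
 \Del_n(\phi_\sigma^{\FS})=\Std\circ\phi_{\pi_n}^{\sem}\qquad\text{for }n\gg0.
\]
\end{enumerate}
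\end{proposition}

\begin{proof}
(1) We have $r(T)_n=r(T_n)$ for $n\gg0$. By Lemma \ref{lem:vec} and Theorem \ref{thm:theta}(2), the vector $Tv_0-r(T)v_0$ has transfer zero for $n\gg0$. So it is zero.

(2) By Proposition \ref{prop:occur} there is a nonzero $v\in V[\pi]$. Choose $m$ such that $v$ is fixed by the $m$-th congruence subgroups of $H(F)$ and $\Sp_6(F)$. The central idempotent of $\cH_m(H)$ attached to $\pi$ fixes $v$, and it transfers to the one attached to $\pi_n$. By Lemma \ref{lem:vec}, $v_n\in V_n[\pi_n]$ for $n\gg0$.

By Theorem \ref{thm:theta}(1), $V_n[\pi_n]$ is a semisimple representation of $\Sp_6(F_n)$ whose constituents lie in one packet. So $\dim\cZ_mv_n\leq2^6$, where $\cZ_m=\cZ_m(\Sp_6)$. Transfer preserves linear independence, so Lemma \ref{lem:vec} gives $\dim\cZ_mv\leq2^6$. We may therefore replace $v$ by an eigenvector of $\cZ_m$ in $\cZ_mv$. Let $\chi$ be its character.

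Since $\cZ_m$ is finitely generated, $v_n$ is an eigenvector with the corresponding character for $n\gg0$. Hence $\sigma_n$ has the same cuspidal support as some constituent of $\theta(\pi_n)|_{\Sp_6(F_n)}$. This gives $\phi_{\sigma_n}^{\sem}=\Std\circ\phi_{\pi_n}^{\sem}$. Now apply Proposition \ref{prop:cl}.
\end{proof}

\subsection{A global argument}
Let $\K=k(t)$, with ring of ad\`eles $\A$. Let $u$ be the place $t=0$, so that $\K_u=F$.

Kazhdan and Okounkov \cite{KO} determine the unramified Borel Eisenstein spectrum of a split group over a function field. In their description, each distinguished nilpotent orbit of the dual Lie algebra contributes a discrete point. The corresponding square-integrable eigenfunction has Satake parameter $q_w^{h/2}$ at every place $w$, where $h$ is the semisimple member of the $\mathfrak{sl}_2$-triple.

The subregular orbit of $E_7$ is distinguished. A spherical Hecke eigenvector in a unitary representation generates an irreducible one. So the representation $\bigotimes'_wV_{\K_w}$ embeds in the space of smooth functions on $E(\K)\backslash E(\A)$. We restrict these functions along $\eta$, in the spirit of the Burger--Sarnak principle \cite{BS}.

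\begin{theorem}\label{thm:generic}
Property \eqref{eq:goal} holds for every generic supercuspidal representation $\pi$ of $H(F)$.
\end{theorem}

\begin{proof}
Take $m$, $\chi$ and $v$ as in Proposition \ref{prop:limit}(2). The space $v\otimes\bigotimes'_{w\neq u}V_{\K_w}$ is nonzero and stable under $E(\A^u)$. The variety $E$ is rational, so $E(\K)E(\A^u)$ is dense in $E(\A)$ by weak approximation. Hence this space contains a pure tensor $\Xi$ with $\Xi(1)\neq0$.

The function $g\mapsto\Xi(\eta(g,1))$ on $H(\K)\backslash H(\A)$ is nonzero, and it generates a $\pi$-isotypic representation of $H(F)$. As $\pi$ is supercuspidal, its constant terms vanish. Cuspidal functions of a fixed level are compactly supported and form a finite-dimensional space \cite[\S5]{BJ}. So there are an irreducible cuspidal representation $\Pi$ of $H(\A)$ with $\Pi_u\cong\pi$ and a form $\varphi\in\Pi$ such that
\[
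 \vartheta(g')=\int_{H(\K)\backslash H(\A)}\Xi(\eta(g,g'))\,\overline{\varphi(g)}\,dg
\]
is nonzero at $g'=1$.

This is a function on $\Sp_6(\K)\backslash\Sp_6(\A)$, invariant under a compact open subgroup. At $u$ it is fixed by $K_m$, and $\cZ_m$ acts on it by $\chi$. It therefore generates an admissible representation of $\Sp_6(F)$, so it is an automorphic form \cite[\S5]{BJ}.

Let $w$ be a place where $\Xi$ and $\varphi$ are spherical. Apply Proposition \ref{prop:limit}(1) to the field $\K_w$. It shows that a spherical Hecke operator $T$ of $\Sp_6(\K_w)$ acts on $\vartheta$ by the eigenvalue of $r(T)$ on $\Pi_w$.

Let $\Sigma$ be an irreducible quotient of the representation generated by $\vartheta$. Then $\Sigma_u$ has level $m$ and character $\chi$, and
\begin{equation}\label{eq:unr}
 \phi^{\FS}_{\Sigma_w}=\Std\circ\phi^{\FS}_{\Pi_w}\qquad\text{for almost all }w.
\end{equation}

By \cite[Proposition 2]{Lan}, $\Sigma$ is a constituent of a representation induced from a cuspidal representation of a Levi subgroup. The central character of the latter has finite order after twisting by complex powers of the norms of the determinants. By Theorem \ref{thm:FS}(1) and (3), there is thus a $7$-dimensional $\ell$-adic representation $Y$ of $W_{\K}$ with local semisimplification $\phi^{\FS}_{\Sigma_w}$ at every $w$. It is a sum of Galois representations twisted by characters $\lambda^{\deg}$.

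Likewise, there is a Galois representation $Y'$ with local semisimplification $\Std\circ\phi^{\FS}_{\Pi_w}$ at every $w$. By \eqref{eq:unr}, the Frobenius eigenvalues of $Y$ at almost all places are $\ell$-adic units. So each $\lambda$ is a unit, and $Y$ is a Galois representation. By the Chebotarev density theorem, $Y$ and $Y'$ have the same semisimplification.

Restricting to $u$ gives $\Std\circ\phi_\pi^{\FS}=\phi^{\FS}_{\Sigma_u}$. Proposition \ref{prop:limit}(2) now yields
\[
 \Std\circ\Del_n(\phi_\pi^{\FS})=\Std\circ\phi^{\sem}_{\pi_n}\qquad\text{for }n\gg0,
\]
and Lemma \ref{lem:par} concludes the proof.
\end{proof}

\section{On $L$-packets of $G_2$ over close fields}\label{s:pack}

\begin{lemma}\label{lem:const}
Over a $p$-adic field, $\phi^{\FS}_\pi$ is constant on each discrete packet $\Pi_\phi$ of $H$.
\end{lemma}

\begin{proof}
Let $Y\subset\Pi_\phi$ be the set of members with a given Fargues--Scholze parameter, and suppose it is nonempty. By Theorems \ref{thm:G2}(4) and \ref{thm:FS}(4), the character $\Theta=\sum_{\pi\in Y}\dim\rho_\pi\,\Theta_\pi$ is stable.

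For the elliptic inner product, a stable character is orthogonal to transfers from proper elliptic endoscopic groups \cite[\S3]{Ar96}, and discrete series characters are orthonormal. Pairing $\Theta$ with $\Theta_\phi^s$ gives
\[
 \sum_{\pi\in Y}\dim\rho_\pi\,\tr\rho_\pi(s)=0\qquad\text{for all }s\neq1.
\]
So this character of $S_\phi$ is a nonzero multiple of the regular character. Hence $Y=\Pi_\phi$.
\end{proof}

\begin{lemma}\label{lem:modl}
Let $\pi$ and $\pi'$ be irreducible representations of $H(F)$. If $\phi^{\FS}_{\pi_n}=\phi^{\FS}_{\pi'_n}$ for infinitely many $n$, then $\phi^{\FS}_\pi=\phi^{\FS}_{\pi'}$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:par}, there is $w\in W_F$ with
\[
 x=\tr\Std\phi_\pi^{\FS}(w)-\tr\Std\phi_{\pi'}^{\FS}(w)\neq0.
\]
Choose a common level $m$, and bases of $\pi^{K_m}$ and $\pi'^{K_m}$. There is a finitely generated subring $B\subset\C$ containing $1/p$, $x$, $1/x$, and the matrix entries of all $\Z[1/p]$-valued elements of $\cH_m$. By Cassels' theorem \cite{Ca}, $B$ embeds in $\Z_\ell$ for some prime $\ell$, necessarily different from $p$. Extend the embedding to an isomorphism $\C\cong\Ql$. By Theorem \ref{thm:FS}(1), we may compute all parameters with this isomorphism.

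The chosen bases span lattices stable under the integral Hecke algebra. Take a simple subquotient of the reduction of each. These are the $K_m$-fixed vectors of irreducible $\Fl$-representations $\bar\pi$ and $\bar\pi'$. By Theorem \ref{thm:FS}(2), the traces of $\Std\circ\phi^{\FS}_{\bar\pi}$ are the reductions of those of $\Std\circ\phi_\pi^{\FS}$, and similarly for $\pi'$.

The same lattices serve over $F_n$, where they give $\bar\pi_n$ and $\bar\pi'_n$. By hypothesis, $\Std\circ\phi^{\FS}_{\bar\pi_n}$ and $\Std\circ\phi^{\FS}_{\bar\pi'_n}$ therefore have the same traces for infinitely many $n$. By Theorem \ref{thm:LH}, the same holds for $\bar\pi$ and $\bar\pi'$. So $x$ reduces to zero, although it is an $\ell$-adic unit. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:key}
Property \eqref{eq:goal} holds for every tempered irreducible representation $\pi$ of $H(F)$.
\end{theorem}

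\begin{proof}
Suppose first that $\pi$ is not supercuspidal. Its cuspidal support lives on a Levi subgroup isomorphic to $\GL_2$ or $\GL_1^2$. The assertion then follows from Theorems \ref{thm:FS}(1), \ref{thm:G2}(2) and \ref{thm:Ga}. Together with Theorem \ref{thm:generic}, this covers all generic tempered representations.

Now let $\pi$ be any supercuspidal representation. Let $\pi^{(n)}$ be the generic member of the packet of $\pi_n$. By Theorem \ref{thm:char0},
\[
 d_\psi(\pi^{(n)})\leq d_\psi(\pi_n)=d_\psi(\pi).
\]
By Proposition \ref{prop:level}, all $\pi^{(n)}$ have a common level $m$. So for $n\gg0$, we have $\pi^{(n)}=\pi'_n$ for one of the finitely many generic discrete series representations $\pi'$ of $H(F)$ of level $m$. After discarding finitely many $n$, we may assume that each $\pi'$ which occurs does so infinitely often.

Fix such a $\pi'$. Lemmas \ref{lem:const} and \ref{lem:modl} give $\phi^{\FS}_\pi=\phi^{\FS}_{\pi'}$. The theorem is already known for $\pi'$. So for all large $n$ with $\pi^{(n)}=\pi'_n$,
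\[
 \phi_{\pi_n}^{\sem}=\phi_{\pi'_n}^{\sem}=\Del_n(\phi_{\pi'}^{\FS})=\Del_n(\phi_\pi^{\FS}).
\]
As there are only finitely many $\pi'$, this holds for all $n\gg0$.
\end{proof}

\section{The conjecture for $G_2$}\label{s:final}

By Theorem \ref{thm:key}, Proposition \ref{prop:transfer} applies to $H$. So each tempered $\pi$ has a parameter $\phi_\pi$ satisfying \eqref{eq:full}. Let $\Pi_\phi$ be the fiber of $\pi\mapsto\phi_\pi$ over $\phi$.

\subsection{The fibers}

\begin{proposition}\label{prop:fiber}
Let $\phi$ be a tempered parameter for $H$ over $F$. For $n\gg0$, the map $\pi\mapsto\pi_n$ is a bijection from $\Pi_\phi$ onto $\Pi_{\Del_n(\phi)}$. If $\phi=\iota_M\circ\phi_\sigma$ for a discrete series representation $\sigma$ of a proper Levi subgroup $M$, then $\Pi_\phi$ is the set of constituents of $i_M^H(\sigma)$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ is discrete. By Theorem \ref{thm:char0}, the members of $\Pi_{\Del_n(\phi)}$ have formal degree at most $|\gamma(0,\phi,\Ad,\psi)|$. By Proposition \ref{prop:level}, they have a level $m$ that is independent of $n$.

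Let $X$ be the finite set of discrete series representations of $H(F)$ of level $m$. If $\pi\in\Pi_\phi$, then $\pi_n$ has level $m$ for $n\gg0$, so $\pi\in X$. For $n\gg0$, transfer maps $X$ bijectively onto the set of discrete series representations of $H(F_n)$ of level $m$, and \eqref{eq:full} holds for all $\pi\in X$. For such $n$ and $\pi$, we have $\pi_n\in\Pi_{\Del_n(\phi)}$ if and only if $\phi_\pi=\phi$. This gives the bijection.

If $\phi$ is not discrete, it has the form $\iota_M\circ\phi_\sigma$. By Theorems \ref{thm:G2}(1) and \ref{thm:Ga}, the packet $\Pi_{\Del_n(\phi)}$ consists of the transfers of the constituents of $i_M^H(\sigma)$. By \eqref{eq:full}, these constituents lie in $\Pi_\phi$, and every member of $\Pi_\phi$ is one of them.
\end{proof}

\subsection{Stability}
In any characteristic, the character of an irreducible representation is given by a locally constant function on the regular semisimple set \cite{HC}. Put $\Theta_\phi=\sum_{\pi\in\Pi_\phi}\langle\pi,1\rangle\Theta_\pi$.

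\begin{proposition}\label{prop:stable}
If $\gamma,\gamma'\in H(F)$ are regular semisimple and stably conjugate, then $\Theta_\phi(\gamma)=\Theta_\phi(\gamma')$.
\end{proposition}

\begin{proof}
Let $\kappa\colon H\to\mathbf{A}^2$ be the adjoint quotient map, defined over $\Z$. It is smooth at regular elements, and it separates regular semisimple stable classes \cite{St}. We have $\kappa(\gamma)=\kappa(\gamma')$.

The coordinates of the big cell, scaled by $t^m$, give a parametrization $x\mapsto g_x$ of $K_m$ by $\fo^{14}$ which respects Haar measures. There is a constant $C\geq0$, independent of $m$, such that
\[
 \kappa(\gamma g_x)=\kappa(\gamma)+t^mDx+t^{2m-C}R(x).
\]
Here $R$ is a convergent power series with integral coefficients, and $D$ is a linear map with $D\fo^{14}\supset\fp^C\fo^2$. For $m>2C$, the right side equals $\kappa(\gamma)+t^mD(x+tR'(x))$, with $R'$ integral. The map $x\mapsto x+tR'(x)$ is an isometric bijection of $\fo^{14}$. So $\kappa$ carries the Haar measure of $\gamma K_m$ to a uniform measure on a set containing the ball $B=\kappa(\gamma)+\fp^{m+C}\fo^2$.

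Enlarge $C$ so that it also serves for $\gamma'$. If $\gamma_n\to\gamma$ and $\gamma'_n\to\gamma'$, then the differentials converge, and the same $C$ serves over $F_n$ for $n\gg0$.

Let $f$ and $f'$ be the characteristic functions of $\gamma K_m\cap\kappa^{-1}(B)$ and $\gamma'K_m\cap\kappa^{-1}(B)$, normalized to have integral $1$. For $n\gg0$, both $f_n\,dg$ and $f'_n\,dg$ push forward under $\kappa$ to the uniform probability measure on the ball corresponding to $B$. By Theorem \ref{thm:G2}(4), the function $\Theta^1_{\Del_n(\phi)}$ factors through $\kappa$ on the regular semisimple set. So it has the same integral against $f_n$ and $f_n'$.

By Proposition \ref{prop:fiber} and Kazhdan's isomorphism, $\Theta_\phi(f)=\Theta_\phi(f')$. For large $m$, these two numbers are $\Theta_\phi(\gamma)$ and $\Theta_\phi(\gamma')$.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
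By Theorem \ref{thm:FS}(3), the Genestier--Lafforgue parameter is $\phi_\pi^{\FS}$. Theorem \ref{thm:key} and Proposition \ref{prop:transfer} give the existence and uniqueness of $\phi_\pi$, and the criterion for discreteness. Proposition \ref{prop:fiber} gives surjectivity and compatibility with parabolic induction. This proves (1).

Given $\phi$, take $n$ large and put $\rho_\pi=\rho_{\pi_n}$ for $\pi\in\Pi_\phi$, using $S_\phi=S_{\Del_n(\phi)}$. By Proposition \ref{prop:fiber} and Theorem \ref{thm:G2}(3), this is a bijection onto $\Irr(\pi_0(S_\phi))$. By Theorem \ref{thm:Ga}(3), $\pi$ is generic exactly when $\rho_\pi$ is trivial. The dimension of $\rho_\pi$ is the number $\langle\pi,1\rangle$ of Proposition \ref{prop:transfer}, so it does not depend on $n$. Stability is Proposition \ref{prop:stable}. This proves (2).

Finally, (3) is the last assertion of Proposition \ref{prop:transfer}.
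\end{proof}

\begin{remark}
The formula for formal degrees can be stated without reference to $F_n$ or to a labelling. For each discrete parameter $\phi$, consider the discrete series representations of $G_2(F)$ with Genestier--Lafforgue parameter $\phi^{\sem}$. Their formal degrees, counted with multiplicity, are exactly the numbers
\[
 \frac{\dim\rho}{|S_\phi|}\,|\gamma(0,\phi,\Ad,\psi)|,\qquad\rho\in\Irr(S_\phi),
\]
and the generic one has formal degree $|\gamma(0,\phi,\Ad,\psi)|/|S_\phi|$.
\end{remark}

\end{document}
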